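\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Conformal metrics with constant $Q$-curvature:\\
a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\sc abstract}. Djadli and Malchiodi proved that a closed
four-manifold has a conformal metric of constant $Q$-curvature if the kernel
of its Paneitz operator consists of the constants and its total $Q$-curvature
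is not a positive multiple of $8\pi^2$. We give a short, self-contained proof.
We treat the conformal volume as the unknown and move it by diffeomorphisms.
If there were no solution, finitely many vector fields would suffice to lower
a free energy at unit speed for all time, and this is topologically
impossible. The argument needs no Adams inequality, monotonicity trick or
compactness theorem for solutions, and negative eigenvalues require no
separate treatment.

\bigskip

\centerline{\bf AMS subject classification: 35J35, 53C18, 53C21, 58E05}

\section{Introduction}\label{s:in}

On a closed surface, a conformal metric of constant Gauss curvature is found
by solving a second-order equation with exponential nonlinearity. The
question has a fourth-order counterpart on a closed four-manifold $(M,g)$.
There the Laplacian and the Gauss curvature are replaced by the Paneitz
operator and by Branson's $Q$-curvature,
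$$
 P_g u=\Delta_g^2u-\dv\Big(\big(\tfrac23R_g\,g-2Ric_g\big)\nabla u\Big),
 \qquad
 Q_g=-\tfrac1{12}\big(\Delta_gR_g-R_g^2+3|Ric_g|^2\big),
$$
where $\Delta_g=\dv\nabla$. For $\tilde g=e^{2u}g$ one has
$P_gu+2Q_g=2Q_{\tilde g}e^{4u}$. Hence $k_P=\int_MQ_g\,dV_g$ depends only on
the conformal class, and $\tilde g$ has constant $Q$-curvature exactly when
\begin{equation}\label{eq:Q}
 P_gu+2Q_g=2\overline Q\,e^{4u}\qquad\hbox{for some }\overline Q\in\R .
\end{equation}

Chang and Yang \cite{cy} solved \eqref{eq:Q} by minimization when $P_g$ is
non-negative, has only constants in its kernel, and $k_P<8\pi^2$. The general
non-resonant case was settled in \cite{dm}, and it is this result that we
prove again.

\begin{thm}[Djadli--Malchiodi]\label{th:ex}
Let $(M,g)$ be a smooth closed four-manifold with $\ker P_g=\R$ and
$k_P\notin\{8\pi^2,16\pi^2,24\pi^2,\dots\}$. Then \eqref{eq:Q} has a smooth
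solution, so some metric conformal to $g$ has constant $Q$-curvature.
\end{thm}

The proof in \cite{dm} has three parts. First, the low sublevels of the Euler
functional on $H^2(M)$ are compared with a space built from the formal
barycenters of $M$ and the negative eigenspace of $P_g$. This takes an
improved Adams inequality, a projection onto a stratified set and long
estimates on test functions. Second, Struwe's monotonicity trick \cite{str}
gives solutions of nearby equations. Third, these solutions converge by the
blow-up analysis of Malchiodi \cite{mal}; see also Druet and Robert \cite{dr}.

The scheme was carried over to surfaces and to higher dimensions in
\cite{dj}, \cite{nd}, and parts of it have since been shortened. A
neighborhood retraction can replace the projection, as in \cite{bjmr}, and
Lucia's deformation lemma \cite{lu} can replace the second part; see \cite{an}
for a recent treatment of the Paneitz equation. All the versions known to us
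still pass through nearby equations and a quantization theorem for their
solutions.

\begin{rem}
(a) The proof below uses no result of \cite{dm} or \cite{mal}. Its inputs are
linear elliptic theory, basic measure theory, and three textbook properties of
\v Cech cohomology, recalled in Subsection \ref{ss:top}.

(b) We prove existence only. The a priori bounds for the set of all solutions
in \cite{mal}, \cite{dr} are a separate result, which we neither use nor
reprove.
\end{rem}

\noindent Let us describe the method. Put $\beta=k_P/\pi^2$. Using the Green's
function of $P_g$, we write \eqref{eq:Q} as an equation for a probability
measure $\mu=\rho\,dV_g$. It is the Euler equation of the free energy
$$
 F(\mu)=\int_M\rho\log\rho\,dV_g-\frac12\iint W\,d\mu\,d\mu,
 \qquad W(x,y)=\beta\log\frac1{d(x,y)}+O(1).
$$
Whatever the spectrum of $P_g$, only the logarithmic singularity of $W$
matters.

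The main point is to vary $\mu$ only along flows of vector fields. Although
$F$ is unbounded, its derivative along a fixed field is bounded, and it
behaves well under weak convergence. So it makes sense to ask whether an
\emph{arbitrary} probability measure is critical. Three short computations
show that a critical measure either gives a solution, or is a sum of atoms of
mass $8/\beta$. The hypothesis on $k_P$ excludes the second possibility. Thus,
if there is no solution, every probability measure has a neighborhood on which
some field lowers $F$. The space of probability measures is compact, so
finitely many fields are enough, and they lower $F$ at unit speed forever.

If $\beta<8$ this is absurd, because $F$ is bounded below. If
$8k<\beta<8(k+1)$ with $k\ge1$, it allows us to contract the set $M_k$ of
measures with at most $k$ atoms inside an arbitrarily thin thickening of
itself. A mod $2$ cohomology class forbids this.

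\medskip

\noindent Several ingredients come from earlier work. The use of $M_k$ and of
a pair of maps into and out of low sublevels is the idea of \cite{dm}, with
roots in Bahri and Coron \cite{bc}. The dimension count in Lemma \ref{l:top}
is the one given in \cite{dm} and credited there to Bahri. The free energy
comes from the statistical mechanics of vortices \cite{clmp}, \cite{ki}, and
was brought to conformal geometry by Kiessling \cite{ki2}; functionals on
densities are also used to study sublevels in \cite{ahwz}. Lemma \ref{l:ent}
is an entropy counterpart of the inequalities of Brezis and Merle \cite{bm}
and of Chen and Li \cite{cl}. Varying a free energy by transport is standard
since \cite{jko}; see \cite{cs} for a recent use on the mean field equation.
Symmetrizing the kernel to get a bounded first variation goes back to Delort
\cite{de}. Senba and Suzuki \cite{ss} and Ohtsuka and Suzuki \cite{os} used it
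to study concentration and mass quantization in two dimensions, and their
method is the closest precedent for Lemma \ref{l:atom} and for the end of the
proof of Lemma \ref{l:sol}. What we have not found in the literature is the
classification of critical measures as a route to a global deformation
(Proposition \ref{p:def}). This is the step that removes the second and third
parts of the earlier proof.

\medskip

\noindent The paper is organized as follows. Section \ref{s:pr} introduces $F$
and bounds it below on measures that are not concentrated. Section
\ref{s:psi} maps low sublevels of $F$ to a thickening of $M_k$, and Section
\ref{s:phi} maps $M_k$ back to low sublevels. The deformation is built in
Section \ref{s:def}, and Theorem \ref{th:ex} is proved in Section
\ref{s:proof}. The appendix verifies the standard estimate on the Green's
function.

\section{Notation and preliminaries}\label{s:pr}

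The hypotheses of Theorem \ref{th:ex} are in force throughout. In particular
$M$ is connected, because $\ker P_g=\R$. We write $d$ for the distance,
$B_r(p)$ for the open ball and $|E|$ for the volume of a set. The letter $C$
denotes positive constants which may change from line to line, and subscripts
indicate dependence on parameters. Vector fields are smooth. We fix a smooth
function $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on
$[2,\infty)$.

Let $\PP$ be the set of Borel probability measures on $M$, with the weak
topology. It is compact, and it is metrized by
$\dist(\mu,\nu)=\sup\{\int f\,d(\mu-\nu):\mathrm{Lip}(f)\le1\}$. Let $\PP_b$
be the dense subset of measures with a bounded density with respect to $dV_g$.
Continuity of maps between sets of measures always refers to the weak
topology.

We set
$$
 \beta=k_P/\pi^2\notin\{8,16,24,\dots\},
$$
and we let $k$ be the least non-negative integer with $\beta<8(k+1)$. Thus
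$\beta>8k$ if $k\ge1$. Finally we fix a number $\theta$ such that
\begin{equation}\label{eq:theta}
 \theta>\frac1{k+1},\qquad\beta\theta<8 .
\end{equation}

\subsection{The free energy}

The following fact is well known, see \cite{cy}, \cite{mal}. A proof is
included in the appendix.

\begin{lem}\label{l:green}
There is a symmetric function $G$, smooth off the diagonal of $M\times M$,
with $P_gG(\cdot,y)=\delta_y-|M|^{-1}$. The function
$G+\frac1{8\pi^2}\log d$ is bounded, and its gradient is bounded on
$\{0<d<r_0\}$ for some $r_0>0$.
\end{lem}

Since $\ker P_g=\R$, there is a smooth $u_0$ with
$P_gu_0=2k_P|M|^{-1}-2Q_g$. Define
$$
 W(x,y)=8k_PG(x,y)+4u_0(x)+4u_0(y),\qquad
 v_\mu(x)=\int_MW(x,y)\,d\mu(y)\quad(\mu\in\PP).
$$
The kernel $W$ is symmetric, $W+\beta\log d$ has bounded gradient near the
diagonal, and
\begin{equation}\label{eq:W}
 \Big|W-\beta\log\frac1d\Big|\le C,\qquad|\nabla_xW|\le\frac Cd .
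\end{equation}
Moreover $P_gv_\mu=8k_P\mu-8Q_g$ as distributions. Suppose that
\begin{equation}\label{eq:mf}
 \mu=c\,e^{v_\mu}dV_g\qquad\hbox{with $c>0$ constant and $v_\mu$ bounded.}
\end{equation}
Then $u=v_\mu/4$ solves \eqref{eq:Q} with $\overline Q=c\,k_P$, and $u$ is
smooth by elliptic regularity. So it is enough to find $\mu\in\PP$ satisfying
\eqref{eq:mf}.

For $\mu=\rho\,dV_g\in\PP_b$ we define, with $0\log0=0$,
$$
 F(\mu)=\int_M\rho\log\rho\,dV_g-\frac12\iint W\,d\mu\,d\mu .
$$
Sublevels of $F$ are subsets of $\PP_b$. No continuity of $F$ will be needed.

Given a vector field $X$, put
$$
 W_X(x,y)=X(x)\cdot\nabla_xW(x,y)+X(y)\cdot\nabla_yW(x,y)\quad(x\ne y),
 \qquad W_X(x,x)=0 .
$$
By \eqref{eq:W},
\begin{equation}\label{eq:far}
 |W_X(x,y)|\le C\,\frac{|X(x)|+|X(y)|}{d(x,y)} .
\end{equation}
Near the diagonal the singularities of the two terms in $W_X$ cancel.

\begin{lem}\label{l:WX}
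Every $p\in M$ is the center of a ball $U$ with the following property, in
normal coordinates at $p$. There is $C_0>0$ such that, for all $X$ and all
$x\ne y$ in $U$,
\begin{align}
 |W_X(x,y)|&\le C_0\,\frac{|X(x)-X(y)|}{|x-y|}+C_0\|X\|_\infty,\label{eq:near}\\
 |W_X(x,y)+\beta|&\le C_0\|X\|_\infty\qquad
 \hbox{if }X(x)-X(y)=x-y.\label{eq:dil}
\end{align}
In particular, $W_X$ is bounded on $M\times M$ for each $X$.
\end{lem}

\begin{proof}
Near $(p,p)$ the function $d^2$ is smooth, and it vanishes with its gradient
on the diagonal. By Taylor's formula, $d(x,y)^2=g_{x,y}(z,z)$, where $z=x-y$
and $g_{x,y}$ is a symmetric bilinear form depending smoothly on $(x,y)$, with
$g_{x,x}=g(x)$. This form is uniformly positive definite if $U$ is small.
Differentiating $\log d=\frac12\log g_{x,y}(z,z)$ in the direction
$(X(x),X(y))$, and recalling that $W+\beta\log d$ has bounded gradient, we get
$$
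 W_X(x,y)=-\beta\,\frac{g_{x,y}\big(z,X(x)-X(y)\big)}{g_{x,y}(z,z)}
 +O(\|X\|_\infty).
$$
Both inequalities follow. The last assertion follows from \eqref{eq:far},
\eqref{eq:near} and the compactness of $M$.
\end{proof}

We can therefore define, for every $\mu\in\PP$, a quantity which is linear in
$X$:
$$
 D(\mu,X)=\int_M\dv X\,d\mu+\frac12\iint W_X\,d\mu\,d\mu .
$$

\begin{lem}\label{l:var}
Let $\phi_t$ be the flow of $X$, let $\mu\in\PP_b$ and let
$\mu_t=(\phi_t)_*\mu$. Then $\mu_t\in\PP_b$ and
$\frac d{dt}F(\mu_t)=-D(\mu_t,X)$.
\end{lem}

\begin{proof}
Let $J_t$ be the Jacobian of $\phi_t$. The densities of $\mu_t$ and $\mu$ are
related by $(\rho_t\circ\phi_t)J_t=\rho$, so $\mu_t\in\PP_b$ and
$$
 F(\mu_t)=\int_M\rho\log\rho\,dV_g-\int_M\log J_t\,d\mu
 -\frac12\iint W(\phi_tx,\phi_ty)\,d\mu(x)\,d\mu(y).
$$
For $x\neq y$, the $t$-derivatives of the last two integrands are
$(\dv X)(\phi_tx)$ and $W_X(\phi_tx,\phi_ty)$. They are bounded, and the
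diagonal is $\mu\otimes\mu$-null, so we may differentiate under the integral
signs.
\end{proof}

\subsection{An improved entropy inequality}

The next lemma shows that $F$ can be very negative only when a mass larger
than $\theta$ lies in a small ball.

\begin{lem}\label{l:ent}
For every $r>0$ there is $L_r>0$ such that $F(\mu)\ge-L_r$ for all
$\mu\in\PP_b$ satisfying $\sup_x\mu(B_r(x))\le\theta$. In particular, $F$ is
bounded below on $\PP_b$ if $k=0$.
\end{lem}

\begin{proof}
Let $\mu=\rho\,dV_g$ and $h=\max(\rho\log\rho,0)$, so that
$\rho\log\rho\ge h-1$. If $\beta\le0$, then $W\le C$ by \eqref{eq:W} and there
is nothing to prove. If $\beta>0$, choose $s$ with $\beta\theta/2<s<4$. Young's
inequality $\rho b\le\rho\log\rho-\rho+e^b$, with $b=s\log(1/d)$, gives
$$
 s\,\rho(x)\log\frac1{d(x,y)}\le h(x)+d(x,y)^{-s}.
$$
Integrate over $\{d<r\}$ with respect to $dV_g(x)\,d\mu(y)$. Since $s<4$,
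$$
 s\iint_{\{d<r\}}\log\frac1d\,d\mu\,d\mu
 \le\int_Mh(x)\,\mu(B_r(x))\,dV_g(x)+C\le\theta\int_Mh\,dV_g+C .
$$
By \eqref{eq:W} it follows that
$F(\mu)\ge\big(1-\frac{\beta\theta}{2s}\big)\int_Mh\,dV_g-C_r\ge-C_r$. If
$k=0$, then $\theta>1$ and the condition on $\mu$ always holds.
\end{proof}

\section{Mapping sublevels of $F$ near $M_k$}\label{s:psi}

In this section and the next one, $k\ge1$. Let $M_j\subset\PP$ be the set of
formal barycenters of order $j$, that is, of measures supported on at most $j$
points, with $M_0=\emptyset$. For $r>0$ we thicken $M_k$ to
$$
 M_{k,r}=\{\mu\in\PP:\ \supp\mu\hbox{ is covered by $k$ closed balls of
 radius }r\}.
$$
These sets are compact, as one sees by extracting convergent subsequences of
the centers. They decrease as $r\downarrow0$, and their intersection is $M_k$.

\begin{pro}\label{p:psi}
There are $r,L>0$ and a continuous map $\Psi:\{F<-L\}\to M_{k,4r}$ such that
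\begin{description}
\item[(a)] the inclusion $M_k\to M_{k,4r}$ is not homotopic to a constant;
\item[(b)] every point of $\supp\Psi(\mu)$ is at distance at most $2r$ from
$\supp\mu$.
\end{description}
\end{pro}

\subsection{A topological property of $M_k$}\label{ss:top}

Let $H^*$ denote \v Cech cohomology with coefficients in $\mathbb Z_2$, and
$H^*_c$ its version with compact supports. Besides homotopy invariance we use
the following facts; see \cite[Chapter 6]{sp} or \cite[Chapters II and V]{br}.
\begin{description}
\item[(i)] If $A$ is closed in a compact metric space $Z$, there is an exact
sequence
$$H^{q-1}(A)\to H^q_c(Z\setminus A)\to H^q(Z)\to H^q(A).$$
\item[(ii)] If $\Sigma$ is a non-empty $n$-manifold without boundary, then
$H^n_c(\Sigma)\ne0$ and $H^q_c(\Sigma)=0$ for $q>n$ (Poincar\'e duality).
\item[(iii)] If $Z_1\supset Z_2\supset\cdots$ are compact metric spaces, then
restriction induces an isomorphism
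$\varinjlim H^q(Z_i)\cong H^q(\bigcap_iZ_i)$ (continuity).
\end{description}

\begin{lem}\label{l:top}
For all small $r>0$, the inclusion $M_k\to M_{k,r}$ is not homotopic to a
constant.
\end{lem}

\begin{proof}
The map $(x,t)\mapsto\sum_{i=1}^jt_i\delta_{x_i}$ sends the product of $M^j$
with the closed $(j-1)$-simplex onto $M_j$. It is a closed map, because its
domain is compact. The preimage of $\Sigma_j=M_j\setminus M_{j-1}$ is the
$(5j-1)$-manifold where the $x_i$ are distinct and the $t_i$ are positive.
There the fibers are the orbits of a free action of the symmetric group. Hence
$\Sigma_j$ is a manifold without boundary, of dimension $5j-1$.

We claim that $H^q(M_j)\cong H^q_c(\Sigma_j)$ for $j\geq1$ and $q\ge5j-1$.
Apply (i) with $Z=M_j$ and $A=M_{j-1}$. The two outer groups vanish: trivially
if $j=1$, and by induction and (ii) if $j>1$, since $q-1>5(j-1)-1$. This proves
the claim.

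By (ii), $H^{5k-1}(M_k)$ contains a non-zero class. By (iii), this class is the
restriction of a class on $M_{k,r}$ for all small $r$. A map homotopic to a
constant induces zero in positive degrees, and the lemma follows.
\end{proof}

\subsection{Construction of $\Psi$}

\begin{proof}[Proof of Proposition \ref{p:psi}]
Choose $r$ so small that (a) holds, and let $L=L_r$ be given by Lemma
\ref{l:ent}. For $\mu\in\PP$ put
$$
 f_\mu(x)=\int_M\eta\Big(\frac{d(x,y)}r\Big)d\mu(y),\qquad\hbox{so that}\qquad
 \mu(B_r(x))\le f_\mu(x)\le\mu(B_{2r}(x)).
$$
The map $\mu\mapsto f_\mu$ is continuous from $\PP$ to $C^0(M)$. If
$F(\mu)<-L$, then $f_\mu>\theta$ somewhere by Lemma \ref{l:ent}. Therefore
$$
 \Psi(\mu)=\frac{(f_\mu-\theta)_+\,dV_g}{\int_M(f_\mu-\theta)_+\,dV_g}
$$
is well defined and continuous on $\{F<-L\}$, and it satisfies (b).

The set $\{f_\mu>\theta\}$ cannot contain $k+1$ points at mutual distances at
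least $4r$. Indeed, the balls of radius $2r$ around them would be disjoint,
and each would have mass greater than $\theta>1/(k+1)$. Taking a maximal family
of such points, we cover $\{f_\mu>\theta\}$ by at most $k$ balls of radius
$4r$. Thus $\Psi(\mu)\in M_{k,4r}$.
\end{proof}

\section{Mapping $M_k$ into low sublevels of $F$}\label{s:phi}

For the map in the opposite direction it is enough to spread each atom
uniformly over a small ball.

\begin{pro}\label{p:phi}
Let $r$, $L$ and $\Psi$ be as in Proposition \ref{p:psi}. There is a continuous
map $\Phi:M_k\to\{F<-L\}$ such that the densities of the measures
$\Phi(\sigma)$ are uniformly bounded, and $\Psi\circ\Phi$ is homotopic in
$M_{k,4r}$ to the inclusion.
\end{pro}

\begin{proof}
Let $\e\in(0,r)$ be smaller than $1/2$ and than the injectivity radius. Let
$\nu_x$ be the normalized volume measure of $B_\e(x)$, which depends
continuously on $x$. For $\sigma=\sum_{i=1}^kt_i\delta_{x_i}$ set
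$$
 \Phi(\sigma)=\int_M\nu_x\,d\sigma(x)=\sum_{i=1}^kt_i\nu_{x_i}.
$$
This map is continuous. The density $\rho$ of $\Phi(\sigma)$ is at most
$C\e^{-4}$, so $\int\rho\log\rho\,dV_g\le4\log(1/\e)+C$. Since $\beta>0$, by
\eqref{eq:W} there is $C$ such that $W+C\ge0$ everywhere and
$W+C\ge\beta\log\frac1{2\e}$ on each $B_\e(x_i)\times B_\e(x_i)$. Keeping only
the terms with equal indices, we obtain
$$
 \iint(W+C)\,d\Phi(\sigma)\,d\Phi(\sigma)\ge\beta\log\frac1{2\e}\,\sum_{i=1}^kt_i^2
 \ge\frac\beta k\log\frac1{2\e}.
$$
Hence, with $C$ independent of $\sigma$ and $\e$,
$$
 F(\Phi(\sigma))\le\Big(4-\frac\beta{2k}\Big)\log\frac1\e+C .
$$
As $\beta>8k$, we can fix $\e$ so that the right-hand side is less than $-L$.

By Proposition \ref{p:psi} (b), both $\sigma$ and $\Psi(\Phi(\sigma))$ are
supported in $\bigcup_iB_{3r}(x_i)$. So the homotopy
$(1-s)\sigma+s\Psi(\Phi(\sigma))$, $s\in[0,1]$, stays in $M_{k,4r}$.
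\end{proof}

\section{Deforming measures by vector fields}\label{s:def}

Here $k\ge0$ is arbitrary again. The aim of the section is the following
result.

\begin{pro}\label{p:def}
Suppose that \eqref{eq:mf} has no solution. Then there is a continuous map
$(t,\mu)\mapsto\Theta_t(\mu)$ from $[0,\infty)\times\PP_b$ to $\PP_b$ such that
$\Theta_0$ is the identity and
$$
 F(\Theta_t(\mu))\le F(\mu)-t\qquad\hbox{for all }t\ge0,\ \mu\in\PP_b .
$$
\end{pro}

\noindent We first determine the measures near which no vector field lowers
$F$ at a definite rate. We then patch together the fields available
elsewhere.

\subsection{Critical measures}

\begin{df}\label{d:crit}
A measure $\mu\in\PP$ is \emph{critical} if, for every vector field $X$,
$$
 \liminf_{\PP_b\ni\nu\to\mu}D(\nu,X)\le0\le\limsup_{\PP_b\ni\nu\to\mu}D(\nu,X).
$$
\end{df}

\begin{lem}\label{l:atom}
If $\mu$ is critical and $m=\mu(\{p\})>0$, then $\beta m=8$.
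\end{lem}

\begin{proof}
We use the coordinates of Lemma \ref{l:WX} at $p$, and write $B_r=B_r(p)$. For
small $r$ let
$$
 X(x)=\eta(|x|/r)\,x,\qquad A=\{r\le|x|\le\sqrt r\},\qquad
 E=M\setminus(B_r\cup A),
$$
with $X$ extended by zero. The constants in this proof do not depend on $r$. We
have
$$
 D(\nu,X)=\frac12\iint H\,d\nu\,d\nu,\qquad
 H(x,y)=\dv X(x)+\dv X(y)+W_X(x,y).
$$
Now $\|X\|_\infty\le Cr$, the first derivatives of $X$ are bounded by $C$, and
$\dv X=4+O(r)$ on $B_r$. By \eqref{eq:far}, \eqref{eq:near} and \eqref{eq:dil},
we have $|H|\le C$ everywhere and, off the diagonal,
$$
 H=\begin{cases}
 8-\beta+O(r)&\hbox{on }B_r\times B_r,\\
 4+O(\sqrt r)&\hbox{on }(B_r\times E)\cup(E\times B_r),\\
 0&\hbox{on }E\times E .
 \end{cases}
$$
Let $\nu\in\PP_b$ and $\alpha=\nu(B_r)$. The diagonal is
$\nu\otimes\nu$-null, so
$$
 D(\nu,X)=\frac{8-\beta}2\,\alpha^2+4\alpha(1-\alpha)+O\big(\sqrt r+\nu(A)\big)
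 =4\alpha-\frac\beta2\alpha^2+O\big(\sqrt r+\nu(A)\big).
$$
Put $\omega(r)=\mu(\{0<|x|\le\sqrt r\})$, which tends to $0$ with $r$. As
$\nu\to\mu$, weak convergence gives $\limsup\nu(A)\le\omega(r)$ and
$m\le\liminf\alpha\le\limsup\alpha\le m+\omega(r)$. Since $\mu$ is critical, we
conclude that
$$
 \Big|4m-\frac\beta2m^2\Big|\le C\big(\sqrt r+\omega(r)\big).
$$
Letting $r\to0$ proves the lemma.
\end{proof}

A critical measure $\mu$ therefore has finitely many atoms, possibly none. Let
$\Omega$ be their complement, a connected open subset of $M$. If
$\supp X\subset\Omega$, the bounded function $W_X$ is continuous outside
$\{(x,x):x\in\supp X\}$, and this set is $\mu\otimes\mu$-null. Hence
$D(\nu,X)\to D(\mu,X)$ as $\nu\to\mu$, and so
\begin{equation}\label{eq:weak}
 D(\mu,X)=0\qquad\hbox{whenever }\supp X\subset\Omega .
\end{equation}

\begin{lem}\label{l:riesz}
If $\mu$ is critical, the function $a\mapsto\int_Md(a,x)^{-1}\,d\mu(x)$ is
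locally bounded on $\Omega$.
\end{lem}

\begin{proof}
Fix $p\in\Omega$, take $U$ and $C_0$ from Lemma \ref{l:WX}, and write
$B_r=B_r(p)$. Since $p$ is not an atom, we can choose $r$ with
$B_{3r}\subset U\cap\Omega$ and $C_0\,\mu(B_{3r})\le1$. For $a\in B_r$ and
$\e>0$ define
$$
 w(x)=\frac1{\sqrt{\e^2+|x-a|^2}},\qquad Y(x)=w(x)(x-a),\qquad
 \zeta(x)=\eta(|x|/r),\qquad X=\zeta Y .
$$
Then
$$
 |Y|\le1,\qquad\sum_i\partial_iY^i=4w-w^3|x-a|^2\ge3w,\qquad
 |Y(x)-Y(y)|\le2w(x)|x-y| .
$$
The last bound follows from
$\big|\frac\xi{|\xi|}-\frac{\xi'}{|\xi'|}\big|\le\frac{2|\xi-\xi'|}{|\xi|}$,
applied to $\xi=(x-a,\e)$ and $\xi'=(y-a,\e)$ in $\R^5$. Consequently, with
constants $C_r$ independent of $a$ and $\e$,
$$
 \dv X\ge3\zeta w-C_r,\qquad
 |X(x)-X(y)|\le\big(2\zeta(x)w(x)+C_r\big)|x-y|\quad(x,y\in B_{3r}).
$$
By \eqref{eq:near}, $|W_X(x,y)|\le2C_0\zeta(x)w(x)+C_r$ on
$B_{3r}\times B_{3r}$. Outside this set $|W_X|\le C_r$ by \eqref{eq:far},
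because $X$ vanishes outside $B_{2r}$. Thus \eqref{eq:weak} gives
$$
 0=D(\mu,X)\ge\big(3-C_0\,\mu(B_{3r})\big)\int\zeta w\,d\mu-C_r
 \ge2\int\zeta w\,d\mu-C_r .
$$
Letting $\e\downarrow0$, we find $\int_{B_r}|x-a|^{-1}d\mu(x)\le C_r$. For
$a\in B_{r/2}$, the set $M\setminus B_r$ contributes at most $2/r$ to the
integral in the statement.
\end{proof}

\begin{lem}\label{l:sol}
Every critical measure satisfies \eqref{eq:mf}.
\end{lem}

\begin{proof}
By \eqref{eq:W} and Lemma \ref{l:riesz}, the integral
$$
 b(x)=\int_M\nabla_xW(x,y)\,d\mu(y)
$$
converges absolutely at every $x\in\Omega$, and $b$ is locally bounded there.
By Fubini's theorem $v_\mu\in W^{1,1}(M)$ and $\nabla v_\mu=b$ almost
everywhere, so $v_\mu$ is locally Lipschitz on $\Omega$.

If $\supp X\subset\Omega$, Lemma \ref{l:riesz} also allows us to integrate the
two terms of $W_X$ separately. By the symmetry of $W$, \eqref{eq:weak} becomes
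$$
 \int(\dv X+X\cdot b)\,d\mu=0 .
$$
This says that $\nabla\mu=b\mu$ on $\Omega$ in the sense of distributions. A
distribution whose gradient is a measure is a locally integrable function.
Hence $\mu=\rho\,dV_g$ on $\Omega$, and $\nabla\rho=\rho\nabla v_\mu\in
L^1_{loc}(\Omega)$. It follows that $\nabla(\rho e^{-v_\mu})=0$. As $\Omega$ is
connected,
$$
 \mu=c\,e^{v_\mu}dV_g\quad\hbox{on }\Omega,\qquad\hbox{for some constant }c\ge0 .
$$

Suppose that $\mu$ has an atom $p$. By Lemma \ref{l:atom}, $\beta>0$ and
$\mu(\{p\})=8/\beta$. Then $W$ is bounded below, and \eqref{eq:W} gives
$$
 v_\mu(x)\ge\frac8\beta\,W(x,p)-C\ge8\log\frac1{d(x,p)}-C .
$$
So $e^{v_\mu}$ is not integrable near $p$, which forces $c=0$. Thus $\mu$ is a
sum of $j\ge1$ atoms of mass $8/\beta$, and $\beta=8j$, contrary to our
hypothesis. Therefore $\Omega=M$, $c>0$, and $v_\mu$ is Lipschitz on $M$.
\end{proof}

\subsection{Construction of the deformation}

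\begin{proof}[Proof of Proposition \ref{p:def}]
By Lemma \ref{l:sol}, no measure is critical. So for each $\mu\in\PP$ one of
the inequalities in Definition \ref{d:crit} fails for some $X$. After
multiplying $X$ by a constant, possibly negative, we have $D(\nu,X)\ge1$ for
all $\nu\in\PP_b$ near $\mu$. Since $\PP$ is compact, there are an open cover
$\UU_1,\dots,\UU_N$ of $\PP$ and vector fields $X_1,\dots,X_N$ such that
$$
 D(\nu,X_i)\ge1\qquad\hbox{for }\nu\in\UU_i\cap\PP_b .
$$
Take a continuous partition of unity $(\psi_i)$ on $\PP$ with
$\supp\psi_i\subset\UU_i$. For $\mu\in\PP_b$, let $\phi^\mu_t$ be the flow of
the fixed field $X^\mu=\sum_i\psi_i(\mu)X_i$, and put
$S_t(\mu)=(\phi^\mu_t)_*\mu\in\PP_b$. The map $\phi_t^\mu$ depends continuously
on $(t,\mu)$ in the uniform topology, so $S_t(\mu)$ is continuous in $(t,\mu)$.

We have $\dist(S_t(\mu),\mu)\le t\max_i\|X_i\|_\infty$ for $t\geq0$, and the
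supports of the $\psi_i$ are compact. Hence there is $\tau>0$ such that
$S_t(\mu)\in\UU_i$ whenever $\psi_i(\mu)>0$ and $0\le t\le\tau$. For these
values of $t$, Lemma \ref{l:var} gives
$$
 \frac d{dt}F(S_t(\mu))=-\sum_i\psi_i(\mu)\,D(S_t(\mu),X_i)\le-1 .
$$
It remains to iterate. For $n=0,1,2,\dots$ and $0\le t\le\tau$, set
$\Theta_{n\tau+t}=S_t\circ(S_\tau)^n$.
\end{proof}

\section{Proof of Theorem \ref{th:ex}}\label{s:proof}

As observed in Section \ref{s:pr}, it suffices to solve \eqref{eq:mf}. Suppose
that this is impossible, and let $\Theta$ be given by Proposition \ref{p:def}.
Then $F$ is unbounded below, so $k\ge1$ by Lemma \ref{l:ent}.

Take $r$, $L$, $\Psi$ and $\Phi$ from Propositions \ref{p:psi} and
\ref{p:phi}. Let $\mu_0=|M|^{-1}dV_g$, and consider the cone
$$
 \gamma_s(\sigma)=(1-s)\Phi(\sigma)+s\mu_0,\qquad\sigma\in M_k,\ s\in[0,1].
$$
These measures have uniformly bounded densities and $W$ is integrable, so $F$
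is bounded above on the cone. Hence there is $T>0$ such that
$$
 F\big(\Theta_T(\gamma_s(\sigma))\big)<-L\qquad\hbox{for all }\sigma\hbox{ and }s .
$$
Also $F(\Theta_t(\Phi(\sigma)))\le F(\Phi(\sigma))<-L$ for all $t\ge0$. We can
therefore follow the homotopy $\Psi\circ\Theta_t\circ\Phi$, $0\le t\le T$, by
the homotopy $\Psi\circ\Theta_T\circ\gamma_s$, $0\le s\le1$. Together they
deform $\Psi\circ\Phi$, inside $M_{k,4r}$, to the constant map with value
$\Psi(\Theta_T(\mu_0))$.

By Proposition \ref{p:phi}, the inclusion $M_k\to M_{k,4r}$ is then homotopic
to a constant. This contradicts Proposition \ref{p:psi} (a), and the theorem is
proved.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:green}]
The operator $P_g$ is elliptic and self-adjoint, with kernel $\R$, so it is
invertible on functions of mean zero. Let $G$ be the kernel of this inverse,
extended by zero on the constants. It is symmetric, $G(\cdot,y)$ has mean zero,
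and $P_gG(\cdot,y)=\delta_y-|M|^{-1}$. Off the diagonal it solves the elliptic
equation $(P_{g,x}+P_{g,y})G=-2|M|^{-1}$, so it is smooth there.

Let $2r_0$ be less than the injectivity radius. Fix $y$ and put
$r=d(\cdot,y)$. In normal coordinates at $y$ we have $dV_g=J\,dx$, with $J$
smooth and $J=1+O(r^2)$. The function $\kappa=x\cdot\partial\log J$ is smooth
and $O(r^2)$, and for radial functions
$\Delta_gf(r)=f''+\frac{3+\kappa}rf'$. Hence, as distributions near $y$,
$$
 \Delta_g\log r=\frac{2+\kappa}{r^2},\qquad
 \Delta_g\frac1{r^2}=-4\pi^2\delta_y-\frac{2\kappa}{r^4},\qquad
 \Delta_g\frac\kappa{r^2}=O(r^{-2}).
$$
The second-order part of $P_g$, applied to $\log r$, is also $O(r^{-2})$. So
the function $\Gamma_y=-\frac1{8\pi^2}\eta(r/r_0)\log r$ satisfies
$P_g\Gamma_y=\delta_y+f_y$ with $|f_y|\le Cr^{-2}$, uniformly in $y$.

It follows that $P_g(G(\cdot,y)-\Gamma_y)$ is bounded in $L^{3/2}(M)$ uniformly
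in $y$. The mean of $G(\cdot,y)-\Gamma_y$ is bounded as well. By the elliptic
$L^p$ estimate, $G(\cdot,y)-\Gamma_y$ is bounded in $W^{4,3/2}(M)$, which
embeds in $C^1(M)$. This bounds $G+\frac1{8\pi^2}\log d$, and also its
$x$-gradient on $\{0<d<r_0\}$. The bound on the $y$-gradient follows by
symmetry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahwz} M. Ahmedou, Z. Hu, H. Wang, L. Zhang, \emph{Weighted barycenter
sets and singular $N$-mean field equations with arbitrary exponents},
arXiv:2611.38869.

\bibitem{an} M. Ahmedou, C. B. Ndiaye, \emph{Morse theory for the resonant
Paneitz equation in dimension four}, arXiv:2612.01992.

\bibitem{bc} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation
involving the critical Sobolev exponent: the effect of the topology of the
domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{bjmr} L. Battaglia, A. Jevnikar, A. Malchiodi, D. Ruiz, \emph{A
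general existence result for the Toda system on compact surfaces}, Adv. Math.
285 (2015), 937--979.

\bibitem{br} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{bm} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior
for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial
Differential Equations 16 (1991), 1223--1253.

\bibitem{clmp} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, \emph{A
special class of stationary flows for two-dimensional Euler equations: a
statistical mechanics description}, Comm. Math. Phys. 143 (1992), 501--525.

\bibitem{cy} S.-Y. A. Chang, P. C. Yang, \emph{Extremal metrics of zeta
function determinants on 4-manifolds}, Ann. of Math. 142 (1995), 171--212.

\bibitem{cl} W. Chen, C. Li, \emph{Prescribing Gaussian curvatures on surfaces
with conical singularities}, J. Geom. Anal. 1 (1991), 359--372.

\bibitem{cs} B. Choi, G. Seo, \emph{Generic singularity formation in
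two-dimensional Keller--Segel systems}, arXiv:2611.14237.

\bibitem{de} J.-M. Delort, \emph{Existence de nappes de tourbillon en
dimension deux}, J. Amer. Math. Soc. 4 (1991), 553--586.

\bibitem{dj} Z. Djadli, \emph{Existence result for the mean field problem on
Riemann surfaces of all genuses}, Commun. Contemp. Math. 10 (2008), 205--220.

\bibitem{dm} Z. Djadli, A. Malchiodi, \emph{Existence of conformal metrics
with constant $Q$-curvature}, Ann. of Math. 168 (2008), 813--858;
arXiv:math/0410141.

\bibitem{dr} O. Druet, F. Robert, \emph{Bubbling phenomena for fourth-order
four-dimensional PDEs with exponential growth}, Proc. Amer. Math. Soc. 134
(2006), 897--908.

\bibitem{jko} R. Jordan, D. Kinderlehrer, F. Otto, \emph{The variational
formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. 29 (1998),
1--17.

\bibitem{ki} M. K.-H. Kiessling, \emph{Statistical mechanics of classical
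particles with logarithmic interactions}, Comm. Pure Appl. Math. 46 (1993),
27--56.

\bibitem{ki2} M. K.-H. Kiessling, \emph{Statistical mechanics approach to some
problems in conformal geometry}, Physica A 279 (2000), 353--368.

\bibitem{lu} M. Lucia, \emph{A deformation lemma with an application to a mean
field equation}, Topol. Methods Nonlinear Anal. 30 (2007), 113--138.

\bibitem{mal} A. Malchiodi, \emph{Compactness of solutions to some geometric
fourth-order equations}, J. Reine Angew. Math. 594 (2006), 137--174;
arXiv:math/0410140.

\bibitem{nd} C. B. Ndiaye, \emph{Constant $Q$-curvature metrics in arbitrary
dimension}, J. Funct. Anal. 251 (2007), 1--58.

\bibitem{os} H. Ohtsuka, T. Suzuki, \emph{Palais--Smale sequence relative to
the Trudinger--Moser inequality}, Calc. Var. Partial Differential Equations 17
(2003), 235--255.

\bibitem{ss} T. Senba, T. Suzuki, \emph{Chemotactic collapse in a
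parabolic-elliptic system of mathematical biology}, Adv. Differential
Equations 6 (2001), 21--50.

\bibitem{sp} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{str} M. Struwe, \emph{The existence of surfaces of constant mean
curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\end{thebibliography}

\end{document}
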